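\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\X{\mathcal{X}}

\begin{document}

\title[The Exact Scope of the Recipe]{Market Design with Deferred Acceptance:\\ The Exact Scope of the Recipe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Keywords}: Punctual choice axioms, strategy-proofness, path independence, deferred acceptance.}

\begin{abstract}
Do\u{g}an, Imamura, and Yenmez show that punctual axioms characterizing path-independent and size-monotonic choice rules extend to a characterization of the deferred-acceptance (DA) rule. We study arbitrary punctual axioms in markets with a rich fringe of single-seat institutions. In these markets the axioms need not characterize the choice rules. It is enough that they exclude adding one contract, deleting one contract, and certain swaps. When each agent-institution pair has at most one contract, we also prove the converse. Individual rationality, strategy-proofness, and the extended axioms determine a unique matching rule if, and only if, the axioms isolate path-independent and size-monotonic choice rules in this sense. In particular, DA is the only rule that can be characterized in this way.
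\end{abstract}

\maketitle

\section{Introduction}

Admissions policies are usually written for one institution at a time. They say which applicants a school may admit from a given pool. A market designer has to turn these requirements into a rule for the whole market, and the case for a rule is strongest when the requirements leave no alternative to it.

\cite{DIY22,DIY25} provide a general recipe for making this case for the deferred-acceptance (DA) rule of \cite{GS62}. A choice axiom is \emph{punctual} if it restricts the choice from each pool separately. It extends to matchings by taking an institution's pool to be the contracts that agents like at least as much as their assignments. Their main theorem assumes that each institution's axioms characterize a choice rule, and that this rule is path independent and size monotonic. It concludes that DA is the only individually rational and strategy-proof rule that satisfies the extended axioms.\footnote{This generalizes the characterization of \cite{AB94}. \cite{EMY26} and \cite{Huang26} use the recipe for distributional preferences and for scholarships. For responsive priorities, \cite{EkY26} strengthen the Alcalde--Barber\`a result in another direction, by requiring stability only for first choices.}

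In this paper, we ask exactly which punctual axioms determine a matching rule. We assume nothing about the axioms or about the choice rules that satisfy them. We assume instead that the market is \emph{rich}: it contains a fringe of ordinary single-seat institutions with all possible priorities, and a few agents who can apply only to the fringe. The fringe can be read as the set of potential entrants that a clearinghouse must be able to accommodate.

Our first result is that the axioms need only \emph{isolate} the choice rules (Theorem \ref{thm:iso}). From a pool of $n$ contracts, axioms that characterize a choice rule must exclude $2^n-1$ subsets. Axioms that isolate it need to exclude at most $n+n^2/4$ of them, namely those obtained from the chosen set by an addition, a deletion, or a particular kind of swap. They may allow everything else, because no strategy-proof rule can use that freedom.

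Our main result is that this condition is exact when each agent-institution pair has at most one contract, as in school choice (Theorem \ref{thm:main}). The extended axioms, individual rationality, and strategy-proofness determine a unique rule if, and only if, the axioms isolate path-independent and size-monotonic choice rules. Path independence, size monotonicity, and the use of DA thus become conclusions. Some richness assumption is unavoidable here: if uniqueness is required for every fringe, including the empty one, then the original hypotheses are necessary (Corollary \ref{cor:all}). We also show that, in any market, axioms that characterize choice rules admit at most one matching rule, whatever those choice rules are (Proposition \ref{prop:unique}).

Apart from the recipe itself, the closest work takes one choice rule per institution as given and studies stability. \cite{HK17} show that there is at most one stable and strategy-proof rule under irrelevance of rejected contracts. \cite{HKW21} identify the maximal domain of choice rules for the existence of such a rule, and \cite{DE26} do so when institutions evaluate agents by their attributes. We borrow two techniques from this literature: shortening preference lists until a disagreement between two rules is minimal \citep{HK17}, and testing an institution with single-seat competitors \citep{HM05,HKW21}. The new difficulty is that axioms may allow many choices from the same pool. A matching rule can select among them using the entire preference profile, so it need not be based on any choice rules.

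Section \ref{sec:model} contains the model, and Section \ref{sec:axioms} defines isolation and richness. We state the results in Section \ref{sec:DA} and apply them to optional classes and to general feasibility constraints in Section \ref{sec:app}. Proofs are in the Appendix.

\section{Model}\label{sec:model}

There are finite sets of agents $\A$, institutions $\I$, and contracts $\X$. Each contract names one agent and one institution. For $X\subseteq\X$, the sets $X_a$ and $X_i$ consist of the contracts in $X$ that name agent $a$ and institution $i$. We abbreviate $X\cup\{x\}$ to $X+x$ and $X\setminus\{x\}$ to $X-x$. The market is \emph{unitary} if each agent-institution pair has at most one contract. When a pair has exactly one, we denote it by $(a,i)$, or by $a$ or $i$ if the other party is clear.

Agent $a$ has a linear order $R_a$ over $\X_a\cup\{\emptyset\}$, where $\emptyset$ means being unassigned. Her \emph{list} is the sequence of contracts that she ranks above $\emptyset$. A \emph{matching} is a set $X\subseteq\X$ with $|X_a|\le1$ for each $a$. It is \emph{individually rational} at a profile $R$ if $X_a\mathrel{R_a}\emptyset$ for each $a$. A \emph{matching rule} $\varphi$ selects a matching at every profile. It is \emph{strategy-proof} if $\varphi_a(R)\mathrel{R_a}\varphi_a(R'_a,R_{-a})$ for all $R$, $a$, and $R'_a$.

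A \emph{choice rule} $C_i$ selects a subset $C_i(Y)$ of each $Y\subseteq\X_i$ and rejects $Q_i(Y)=Y\setminus C_i(Y)$. It is \emph{path independent} if $C_i(Y\cup Y')=C_i(C_i(Y)\cup Y')$ for all $Y,Y'$. It is \emph{size monotonic} if $Y\subseteq Y'$ implies $|C_i(Y)|\le|C_i(Y')|$.

\begin{definition}
A choice rule is \emph{regular} if it is path independent and size monotonic.
\end{definition}

Equivalently, for each $Y\subseteq\X_i$ and $x\in Y$,
\begin{equation}\label{eq:reg}
Q_i(Y-x)\subseteq Q_i(Y)\quad\text{and}\quad |Q_i(Y)|\le|Q_i(Y-x)|+1.
\end{equation}
The inclusion is \emph{substitutability}, and the inequality is size monotonicity.\footnote{Path independence is equivalent to substitutability together with irrelevance of rejected contracts \citep{AM81}, and the latter follows from substitutability and size monotonicity \citep{AS13}.}

\section{Punctual Choice Axioms and Isolation}\label{sec:axioms}

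\subsection{Punctual Axioms and Their Extensions}
The notions in this subsection come from \cite{DIY22}. A \emph{punctual axiom} for institution $i$ specifies, for each $Y\subseteq\X_i$, a family of allowed subsets of $Y$. Each institution has a set $\Phi_i$ of punctual axioms, and $\phi_i(Y)$ denotes the family of subsets of $Y$ allowed by all of them. A choice rule $C_i$ \emph{satisfies} $\Phi_i$ if $C_i(Y)\in\phi_i(Y)$ for each $Y$. If it is the only such rule, then $\Phi_i$ \emph{characterizes} it, which means that $\phi_i(Y)=\{C_i(Y)\}$ for each $Y$.

Given a profile $R$, the \emph{demand} at a matching $X$ is
\[D(X)=\bigcup_{a\in\A}\{x\in\X_a: x\mathrel{R_a}X_a\},\]
and $D_i(X)=D(X)\cap\X_i$. The matching satisfies the \emph{extensions} of $\Phi_i$ if $X_i\in\phi_i(D_i(X))$.

\begin{definition}
A matching rule is \emph{compliant} if it is strategy-proof and, at every profile, its outcome is individually rational and satisfies the extensions of $(\Phi_i)_{i\in\I}$.
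\end{definition}

\subsection{Isolated Choice Rules}
Fix a regular choice rule $C_i$ and a set $Y\subseteq\X_i$. A rejected contract $g\in Q_i(Y)$ \emph{replaces} a chosen contract $l\in C_i(Y)$ if $g\in C_i(Y-l)$. By \eqref{eq:reg}, this means that $C_i(Y-l)=C_i(Y)-l+g$. A chosen contract is \emph{replaceable} if some contract replaces it. A rejected contract is a \emph{runner-up} if it replaces some contract.

\begin{definition}
The \emph{neighbors} of $C_i$ at $Y$ are the sets
\begin{enumerate}[(i)]
\item $C_i(Y)+g$, where $g\in Q_i(Y)$,
\item $C_i(Y)-l$, where $l\in C_i(Y)$, and
\item $C_i(Y)-l+g$, where $l$ is replaceable and $g$ is a runner-up.
\end{enumerate}
The axioms $\Phi_i$ \emph{isolate} $C_i$ if, for each $Y$, the family $\phi_i(Y)$ contains $C_i(Y)$ and contains no neighbor of $C_i$ at $Y$.
\end{definition}

In (iii), $g$ need not replace $l$ itself. Axioms that characterize a regular rule isolate it, but the converse fails. Suppose that $C_i$ admits the best applicant according to $a\succ b\succ c$. Its neighbors at $\{a,b,c\}$ are $\emptyset$, $\{b\}$, $\{a,b\}$, and $\{a,c\}$. Isolating axioms may therefore allow $\{c\}$, $\{b,c\}$, and $\{a,b,c\}$ in addition to $\{a\}$.

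\subsection{Rich Markets}
We divide the institutions into \emph{main} and \emph{fringe} institutions. The axioms of main institutions are arbitrary. A fringe institution has one seat, one contract with each agent, and a priority ordering of $\A$. Its axioms are non-wastefulness and no justified envy, so from each nonempty pool it must choose the highest-priority contract alone. An \emph{outside agent} is one who has no contract with a main institution.

\begin{definition}
A market is \emph{rich} if it has at least seven outside agents and every ordering of $\A$ is the priority ordering of some fringe institution.\footnote{We use all orderings only to keep the definition short. The property that the proofs need is stated at the end of Appendix \ref{app:prelim}, and polynomially many fringe institutions suffice for it.}
\end{definition}

Any market can be made rich by adding outside agents and fringe institutions, with no change to the contracts or axioms of its own institutions.

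\section{Characterizations of the Deferred-Acceptance Rule}\label{sec:DA}

Let $C=(C_i)_{i\in\I}$ be a profile of regular choice rules, and write $C(T)=\bigcup_iC_i(T_i)$. It is convenient to let agents propose one at a time.

\begin{quote}
\begin{center}{\bf Deferred-Acceptance Algorithm Based on $C$}\end{center}
Start with no proposals, $T=\emptyset$. As long as some agent has no contract in $C(T)$ and lists a contract outside $T$, pick such an agent and add her best such contract to $T$. When no such agent remains, return $C(T)$.
\end{quote}

By substitutability, a rejected contract stays rejected. Hence the outcome $X$ is an individually rational matching, the final set of proposals is $D(X)$, and $C(D(X))=X$. The outcome does not depend on the order of proposals, and by path independence it agrees with that of the usual algorithm with simultaneous proposals. The resulting rule is strategy-proof \citep{HM05}.\footnote{Appendix \ref{app:prelim} includes proofs of order independence and strategy-proofness.} Therefore, DA based on $C$ is compliant whenever each $C_i$ satisfies $\Phi_i$.

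Theorem 1 of \cite{DIY22} says that no other rule is compliant if each $\Phi_i$ characterizes $C_i$. We first note that regularity plays no role in this uniqueness.

\begin{proposition}\label{prop:unique}
In any market, if each $\Phi_i$ characterizes a choice rule, then at most one matching rule is compliant.
\end{proposition}

This implies their theorem and extends it beyond regular rules, as they anticipated.\footnote{\cite{HKW21} show that the cumulative offer rule is strategy-proof if the choice rules select at most one contract per agent and satisfy irrelevance of rejected contracts, observable substitutability, observable size monotonicity, and non-manipulability via contractual terms. Under observable substitutability no rejected offer is recalled, so the outcome satisfies $C(D(X))=X$. If the axioms characterize such choice rules, then the cumulative offer rule is the unique compliant rule.} Our two theorems concern axioms that need not characterize anything.

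\begin{theorem}\label{thm:iso}
Suppose that the market is rich and that, for each $i\in\I$, the axioms $\Phi_i$ isolate a regular choice rule $C_i$. Then a matching rule is compliant if, and only if, it is the DA rule based on $C$.
\end{theorem}

The proof starts with a compliant rule that differs from DA and rewrites the lists of the agents who are treated differently. Competition at fringe institutions then forces all but at most two of the contested contracts back to their DA status, and what remains is a neighbor.

Theorem \ref{thm:iso} allows several contracts per pair. In unitary markets, it has a full converse.

\begin{theorem}\label{thm:main}
Suppose that the market is rich and unitary, and let $(\Phi_i)_{i\in\I}$ be arbitrary sets of punctual axioms. There is exactly one compliant matching rule if, and only if, each $\Phi_i$ isolates a path-independent and size-monotonic choice rule $C_i$. In that case, the compliant rule is the DA rule based on $C$.
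\end{theorem}

In these markets, therefore, no choice of punctual axioms yields a characterization of a rule other than DA.

For many axioms, isolation is automatic. Call two distinct sets \emph{adjacent} if each has at most one element that the other lacks. Call $\Phi_i$ \emph{locally decisive} if no family $\phi_i(Y)$ contains two adjacent sets. For example, take any strict ranking of sets of contracts, and require that the chosen set cannot be improved by an addition, a deletion, or a swap. This axiom is locally decisive, however many local optima there are.

\begin{corollary}\label{cor:local}
Suppose that the market is rich and unitary and that each $\Phi_i$ is locally decisive. Then a matching rule is compliant if, and only if, it is the DA rule based on regular choice rules that satisfy the axioms. There is at most one such matching rule.
\end{corollary}

\citet[Appendix G]{DIY22} ask whether it suffices that $C_i$ be the only \emph{regular} rule satisfying $\Phi_i$, and they give a counterexample. The axiom in their example allows a neighbor of type (ii). By Theorem \ref{thm:main}, an allowed neighbor is the only possible obstacle in rich unitary markets. By Corollary \ref{cor:local}, their stronger statement holds in these markets for all locally decisive axioms.

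Finally, richness cannot simply be dropped.

\begin{corollary}\label{cor:all}
Let $i$ be an institution with at most one contract per agent. Consider all markets that consist of $i$, its potential applicants, and any numbers of fringe institutions and outside agents. Each of these markets has exactly one compliant rule if, and only if, $\Phi_i$ characterizes a regular choice rule.
\end{corollary}

\section{Applications}\label{sec:app}

\subsection{Optional Classes with Minimum Enrollment}
Suppose that each main institution is a school that fills its ordinary seats with a regular choice rule $C_i$, such as a rule with reserves. Some schools may also open an extra class for any applicants they like, provided that it has at least two students. For these schools,
\[\phi_i(Y)=\{C_i(Y)\cup E: E\subseteq Q_i(Y),\ |E|\neq1\}.\]
For the others, $\phi_i(Y)=\{C_i(Y)\}$. The extra class is subject to no priorities, and the axioms can allow exponentially many choices from one pool. They allow no neighbor, however, so Theorem \ref{thm:iso} applies.

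\begin{corollary}
In a rich market with optional classes, DA based on $C$ is the only compliant rule. In particular, no compliant rule ever opens an extra class.
\end{corollary}

\subsection{General Feasibility Constraints}
Suppose that each main institution has a priority ordering of $\X_i$ and a nonempty family of feasible sets that is closed under taking subsets. Consider three axioms: the chosen set is feasible, no rejected contract can be feasibly added, and no rejected contract can be feasibly swapped for a chosen contract of lower priority. The \emph{greedy rule} goes through the pool in priority order and accepts each contract that preserves feasibility. \cite{DIY22} treat matroid constraints, for which these axioms characterize the greedy rule. For other constraints they need not, but they remain locally decisive.\footnote{\cite{EhY26} study the welfare and incentive properties of greedy and cutoff mechanisms under general constraints.}

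\begin{corollary}\label{cor:greedy}
In a rich unitary market with these axioms, a compliant rule exists if, and only if, the greedy rule of each main institution is regular. In that case, DA based on the greedy rules is the only compliant rule.
\end{corollary}

\section{Conclusion}

In rich unitary markets, we have determined which punctual axioms lead to a characterization of a matching rule, and we have shown that this rule is always DA. The test can be carried out one institution at a time.

Two questions remain open. First, with several contracts per pair, our condition is sufficient but not necessary, because some pools never arise as demand.\footnote{Let a main institution have just two contracts, both with the same agent. Require it to accept either one alone and to reject both together. This rule is not regular. Yet, with any fringe, DA in which the institution accepts every proposal is compliant, and it is the only compliant rule by Proposition \ref{prop:unique}.} We do not have an exact condition for that case. Second, for axioms that are not locally decisive, we do not know whether the mere existence of a compliant rule implies that some DA rule is compliant.

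\appendix

\section{Preliminaries}\label{app:prelim}

Let $\varphi$ be individually rational and strategy-proof. Given the reports of the others, an agent \emph{can obtain} a contract if some report gives it to her. She receives the first contract on her list that she can obtain, and is unassigned if there is none. In particular, she can obtain $y$ if, and only if, she receives $y$ when she lists only $y$.

The proof of Theorem \ref{thm:main} constructs choice rules by induction on the size of the pool, so we need partially defined rules. Fix $n\ge0$. A set $T\subseteq\X$ is \emph{small} if $|T_i|\le n$ for each main institution $i$. An \emph{$n$-system} $C$ consists of the choice rules of the fringe institutions and, for each main institution, a choice rule that is defined and satisfies \eqref{eq:reg} on sets of size at most $n$. We say that $C$ \emph{satisfies the axioms}, or is \emph{isolated}, if the corresponding definition holds on these sets. DA is \emph{defined} at a profile if some run of the algorithm ends without leaving the small sets. For $n=|\X|$, an $n$-system is a profile of regular rules and DA is always defined.

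The next two lemmas are standard arguments \citep{HM05}, adapted to $n$-systems.

\begin{lemma}\label{lem:bound}
Let $X$ be an individually rational matching at $R$, and let $T$ be a small set with $D(X)\subseteq T$ and $X\subseteq C(T)$. Then every run of DA at $R$ makes proposals only in $D(X)$, and every agent weakly prefers its outcome to $X$. If $X=C(T)$, then the outcome assigns the same agents as $X$ and gives each institution the same number of contracts as $X$.
\end{lemma}

\begin{proof}
While the proposals lie in $D(X)$, substitutability prevents the rejection of any contract in $X$, so the next proposal also lies in $D(X)$. This proves the first claim. In particular, every agent assigned at $X$ is assigned at the outcome. If $X=C(T)$, then by size monotonicity no institution has more contracts at the outcome than at $X$. Counting contracts gives the second claim.
\end{proof}

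Taking $X$ to be the outcome of one run and $T=D(X)$ shows that all runs have the same outcome.

\begin{lemma}\label{lem:single}
Suppose that DA is defined at $R$ with outcome $X$, and let $y\in D(X)$ be a contract of agent $a$. If $a$ lists only $y$, then DA is defined, makes proposals only in $D(X)$, and gives $y$ to $a$ exactly when $y\in X$.
\end{lemma}

\begin{proof}
If $y\in X$, apply Lemma \ref{lem:bound} with $T=D(X)$. Otherwise, first let $a$ cut her list just below $y$. By Lemma \ref{lem:bound}, applied to $X\setminus X_a$ and the same $T$, DA is defined and its set of proposals $T'$ lies in $T$. We can follow a run at $R$ until $y$ is rejected, so $a$ is unassigned at $C(T')$. Now let $a$ list only $y$, and apply Lemma \ref{lem:bound} to $C(T')$ and $T'$.
\end{proof}

Strategy-proofness of DA follows. If some report gives $y$ to an agent, then so does listing only $y$. If she prefers $y$ to her truthful outcome, then listing only $y$ does not.

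In a rich market, we will choose fringe institutions subject to requirements of three kinds: a given agent is first, a given agent is last, or at most five given agents appear in a given relative order. Since $|\A|\ge7$, each such requirement is met by more than $2|\A|+1$ fringe institutions. No construction involves more than $2|\A|+1$ fringe institutions, counting those that it must avoid. Hence they can always be chosen to be distinct.

\section{Proof of Proposition \ref{prop:unique}}

We adapt the argument of \cite{HK17}. Suppose that two compliant rules differ. Among the profiles at which they differ, take one with the fewest listed contracts, and let $X$ and $Z$ be the two outcomes. Suppose that $X_a\ne Z_a$, and let $y$ be the better of the two for $a$. She can obtain $y$ under exactly one of the rules, so the rules still differ when she lists only $y$. By minimality, she already lists only $y$. Thus every agent demands the same contracts at $X$ as at $Z$. Since each $\phi_i$ is single-valued, $X=Z$, a contradiction.

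\section{Proof of Theorem \ref{thm:iso}}

\textit{If part:} We showed in Section \ref{sec:DA} that DA based on $C$ is compliant.

\textit{Only if part:} This is the case $n=|\X|$ of the following lemma.

\begin{lemma}\label{lem:iso}
Suppose that the market is rich, $C$ is an isolated $n$-system, and $\varphi$ is compliant. Then $\varphi$ agrees with DA at every profile at which DA is defined.
\end{lemma}

\begin{proof}
Call a profile a \emph{discrepancy} if DA is defined there and differs from $\varphi$. Call a contract \emph{main} if its institution is main. Suppose that a discrepancy exists. Choose one, $R^0$, whose set $S$ of main proposals in DA is minimal under inclusion. Then:
\begin{quote}
(M) If DA is defined at a profile and its main proposals form a proper subset of $S$, then $\varphi$ agrees with DA at that profile.
\end{quote}
Throughout the proof, ``replaceable'' and ``runner-up'' refer to the pools $S_i$.

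At most $|\A|$ fringe institutions receive proposals at $R^0$, because each of them ends up filled. From the others, choose distinct \emph{spare} institutions $k$ and $(j_a)_{a\in\A}$, with $a$ first at $j_a$.

A \emph{prepared profile} is a discrepancy whose set of main proposals is $S$, together with a set of \emph{treated} agents, such that the following conditions hold.
\begin{enumerate}[(a)]
\item No untreated agent proposes to a spare institution in DA.
\item Each treated agent $a$ is of one of three kinds. She lists a single non-spare fringe institution; or she is a \emph{holder}, with list $(w_a,y_a,k)$ and $y_a\in C(S)$; or she is a \emph{seeker}, with list $(w_a,y_a,j_a)$ and $y_a\in S\setminus C(S)$. Here $w_a$ is a possibly empty sequence of institutions $j_b$, where each $b\neq a$ is a seeker. We say that $a$ \emph{watches} these seekers.
\item Each seeker is watched by at most one agent.
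\item If a seeker $a$ watches $b$ and $y_a$ is not a runner-up, then $y_b$ is not a runner-up.
\end{enumerate}
The profile $R^0$ is prepared, with nobody treated. Take a prepared profile $R$ that maximizes the number of treated agents plus the number of watched agents. Let $X$ be the DA outcome at $R$ and let $Z=\varphi(R)$. Since the main proposals are $S$, each holder $a$ has $y_a$ at $X$, and each seeker $a$ has $j_a$. We say that $a$ \emph{differs} if $X_a\neq Z_a$.

\medskip\noindent\emph{Step 1: Every agent who differs is treated.}

Suppose that an untreated agent $a$ differs, and let $y$ be the better of $X_a$ and $Z_a$. Then $y\in D(X)$, so $y$ is not with a spare institution. Under $\varphi$, she can obtain $y$ exactly when $y\notin X$. Let her list only $y$. By Lemma \ref{lem:single}, the new profile is a discrepancy with proposals in $D(X)$. By (M), its set of main proposals is $S$.

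If $y\in C(S)$, append $k$ to her list, which does not change the run of DA. If $y\in S\setminus C(S)$, append $j_a$, which only adds a final proposal to a vacant institution. Neither change affects whether she receives $y$ under $\varphi$. If $y$ is not main, leave her list as it is. In each case we obtain a prepared profile with one more treated agent, a contradiction.

\medskip\noindent\emph{Step 2: No agent $a$ receives an institution in $w_a$ at $Z$, and no watched seeker differs.}

Let $a$ watch $b$. Then $(a,j_b)\in D(X)\setminus X$. If $a$ lists only $j_b$, then by Lemma \ref{lem:single} DA leaves her unassigned and its main proposals lie in $S-y_a$. By (M), she cannot obtain $j_b$. This applies to every entry of $w_a$, so she demands $j_b$ at $Z$, and $j_b$ is filled at $Z$. By Step 1, it is filled by a treated agent. The only treated agents who list it are $a$ and $b$. Hence $Z_b=X_b$.

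\smallskip
A seeker $a$ is first at $j_a$, so she is assigned at $Z$. Therefore, a seeker $a$ who differs is unwatched and receives $y_a$ at $Z$.

\medskip\noindent\emph{Step 3: At most one holder differs.}

Let a holder $a$ list only $k$. Nobody proposes to $k$ at $R$, so Lemma \ref{lem:bound} applies to the matching $X-y_a+(a,k)$ and the set $D(X)+(a,k)$. It shows that DA is defined, gives $k$ to $a$, and has its main proposals in $S-y_a$. By (M), she can obtain $k$. With Step 2, it follows that every holder who differs receives $k$ at $Z$. But $k$ has one seat.

\medskip\noindent\emph{Step 4: At most one seeker differs. If a holder $a$ and a seeker $b$ both differ, then $y_a$ is replaceable and $y_b$ is a runner-up.}

Let $b$ be a seeker who differs. Let $a\ne b$ be a holder or seeker who differs and whom (d) permits to watch $b$. Let $R'$ be the profile in which $a$ adds $j_b$ to the front of her list. Put $T=D(X)+(a,j_b)$. Since $b$ is first at $j_b$, we have $C(T)=X$. By Lemma \ref{lem:bound}, DA is defined at $R'$ and its proposals lie in $T$. Moreover, every agent weakly prefers its outcome $X'$ to $X$, and
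\begin{equation}\label{eq:count}
|X'_i|=|X_i|\quad\text{for each } i\in\I.
\end{equation}

We claim that $a$ receives $j_b$ at $X'$. Otherwise, Lemma \ref{lem:bound} also applies at $R$ to the matching $X'$ and the set of proposals at $R'$, and so $X'=X$. Under $\varphi$ at $R'$, agent $a$ receives $j_b$ or $Z_a$, and neither equals $X_a$. Then $R'$ is a prepared profile with one more watched agent, a contradiction.

Suppose that two seekers differ. Condition (d) permits at least one of them, $a$, to watch the other, $b$. Since $a$ is unwatched, her contract is the only one in $T$ with $j_a$. By \eqref{eq:count}, she receives $j_a$ at $X'$, contrary to the claim.

Now let $a$ be a holder. She does not propose $y_a$ at $R'$, so the main proposals at $R'$ lie in $S-y_a$. By \eqref{eq:count} and size monotonicity, $|C(S-y_a)|\ge|C(S)|$. Hence $y_a$ is replaceable.

Finally, suppose that $y_b$ is not a runner-up. Let $B$ be the smallest set that contains $b$ and everyone watched by a member of $B$. Then $a\notin B$. By (d), no $y_c$ with $c\in B$ is a runner-up. By (a) and (c), and because $b$ is unwatched, only members of $B$ propose at $R$ to the institutions $j_c$ with $c\in B$.

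In a run at $R'$, agent $a$ proposes only to $j_b$, and nobody else proposes there. Deleting her proposal gives the beginning of a run at $R$, after which only $a$ can propose. Continue this run. By \eqref{eq:reg}, each proposal causes at most one rejection, so at most one agent can propose at any time. The continuation includes the proposal of $b$ to $j_b$, which causes no rejection and is therefore the last. Every earlier proposal in the continuation causes exactly one rejection, and the rejected agent makes the next proposal.

Let $m$ be the last proposal in the continuation made by an agent outside $B$. Every contract rejected at or after this proposal belongs to a member of $B$. Members of $B$ list only main contracts and the institutions $j_c$ with $c\in B$. So $m$ is main, and it is never rejected; that is, $m\in C(S)$. Let $S'\subseteq S-m$ be the set of main proposals made before $m$. Each main proposal from $m$ on causes exactly one rejection, so
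\[|C(S-m)|\ge|C(S')|=|C(S)|.\]
Thus some contract $r$ replaces $m$. By substitutability, $r$ is not rejected from $S'$. It is therefore rejected at or after the proposal $m$, so $r=y_c$ for some $c\in B$. But $r$ is a runner-up, a contradiction.

\medskip\noindent\emph{Step 5: Conclusion.}

By Steps 1 and 2, the main contracts demanded at $Z$ are exactly $S$. Hence $Z_i\in\phi_i(S_i)$ for each main institution $i$. The main part of $Z$ is obtained from $C(S)$ by deleting the contract of the holder who differs, if there is one, and adding the contract of the seeker who differs, if there is one.

If either agent exists, then $Z_i$ is a neighbor of $C_i$ at $S_i$ for some $i$. It is of type (iii) if both exist and their contracts are with the same institution, by Step 4, and of type (i) or (ii) otherwise. This contradicts isolation.

If neither exists, then every agent who differs lists a single fringe institution. So $D(Z)=D(X)$, and the main parts of $Z$ and $X$ agree. The axioms of the fringe institutions then give $Z=X$, which contradicts that $R$ is a discrepancy.
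\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\textit{If part:} This follows from Theorem \ref{thm:iso}, which also identifies the rule as DA.

\textit{Only if part:} We use two lemmas. The first extends the choice rules to larger pools, and the second shows that uniqueness forces isolation. Since the market is unitary, we identify the contracts in a pool with their agents.

\begin{lemma}\label{lem:extend}
Suppose that the market is rich and unitary and that a compliant rule exists. Then every isolated $n$-system extends to an $(n+1)$-system that satisfies the axioms.
\end{lemma}

\begin{proof}
Let $\varphi$ be compliant and let $C$ be an isolated $n$-system. Fix a main institution $i$ and $Y\subseteq\X_i$ with $|Y|=n+1$. For distinct $x,y\in Y$, write $P_x=Q_i(Y-x)$ and $P_{xy}=Q_i(Y-x-y)$. Let
\[U=\bigcup_{x\in Y}P_x\quad\text{and}\quad\rho=\min_{x\in Y}|P_x|.\]
By \eqref{eq:reg}, it suffices to find $W\subseteq Y$ such that
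\begin{equation}\label{eq:goal}
U\subseteq W,\qquad |W|\le\rho+1,\qquad Y\setminus W\in\phi_i(Y),
\end{equation}
and then to set $C_i(Y)=Y\setminus W$.

We have $P_{xy}\subseteq P_x\cap P_y$ and $|P_x\setminus P_{xy}|\le1$. Consequently,
\begin{gather}
|P_x\setminus P_y|\le1,\label{eq:near}\\
w\in P_x\ \Longrightarrow\ P_x=P_{xw}+w\subseteq P_w+w\ \text{ and }\ |P_w|\le|P_x|.\label{eq:drop}
\end{gather}

In the profiles below, only members of $Y$ list a main institution, namely $i$, and agents who are not mentioned list nothing. DA is defined whenever some member of $Y$ never proposes to $i$, and then it agrees with $\varphi$ by Lemma \ref{lem:iso}. To find out whether an agent can obtain an institution, we run a \emph{trial}: we let her list only that institution and compute DA. In each trial below, some member of $Y$ never proposes to $i$.

We also use \emph{gates}. A gate for $x\in Y$ consists of two fringe institutions $j_x,k_x$ and an outside agent, its \emph{guard}. The list of $x$ begins with $(j_x,i)$, and the guard lists $(k_x,j_x)$. The guard is last at $k_x$. At $j_x$, the guard ranks above some further outside agents, the \emph{testers}, who rank above $x$. Thus $x$ proposes to $i$ once a tester or the guard proposes to $j_x$. If anybody other than the guard proposes to $k_x$, then the guard moves to $j_x$ and excludes all testers. In this case we say that the gate \emph{shuts}. Members of $Y$ without a gate list $i$ first.

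\medskip\noindent\emph{Step 1: If $U=\emptyset$, then some $W$ satisfies \eqref{eq:goal}.}

Let every member of $Y$ list $(i,h)$ for one fringe institution $h$. Trials show that each of them can obtain $h$. So under $\varphi$ at most one of them is not assigned to $i$, and the demand for $i$ is $Y$.

\medskip\noindent\emph{Step 2: If $w\in U$, then $C_i(Y-w)\in\phi_i(Y)$.}

Choose $x$ with $w\in P_x$. The set $P_w\setminus P_{xw}$ is either empty or consists of one agent $p$. Set up gates for $w$ and $x$, with one tester $d$. Take further fringe institutions $h$ and $(h_u)_{u\in P_{xw}}$ at which $d$ is last. After $i$, each member of $Y$ lists one more institution:
\begin{itemize}
\item $w$ lists $k_w$, and each $u\in P_{xw}$ lists $h_u$;
\item if $p$ exists, then $p$ lists $k_x$ and the members of $C_i(Y-w)$ list $h$;
\item if $p$ does not exist, then the members of $C_i(Y-w)$ list $k_x$.
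\end{itemize}
The tester lists $j_w$, then all the $h_u$, then $j_x$, and then $h$.

In her trial for $j_w$, the pool at $i$ is $Y-x$. The agents in $P_{xw}+w$ are rejected and the gate for $w$ shuts, so she fails. In her trials for $h_u$ and for $h$, the pool is $Y-x-w$. She fails at $h_u$ and succeeds at $h$. In her trial for $j_x$, the pool is $Y-w$, and she fails exactly when $p$ exists.

Under $\varphi$, she therefore receives $h$ if $p$ exists and $j_x$ otherwise. In both cases she demands $j_w$ and $j_x$, so $w$ and $x$ do not receive them, and the demand for $i$ is $Y$. She does not receive $j_w$, so its guard does. That guard then demands $k_w$, which must go to $w$. Likewise, each $h_u$ goes to $u$.

If $p$ exists, the same reasoning shows that $k_x$ goes to $p$. No member of $C_i(Y-w)$ demands $h$, because $d$ receives it and is last there. If $p$ does not exist, then $d$ receives $j_x$, so its guard does not demand it and receives $k_x$. No member of $C_i(Y-w)$ then demands $k_x$. In both cases, $i$ is assigned exactly $C_i(Y-w)$.

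\medskip\noindent\emph{Step 3: There are no $a,b,c\in Y$ such that $P_a,P_b,P_c$ are three different sets of size at most one.}

Suppose that there are. These sets are pairwise disjoint, so $i$ rejects nobody when at most one of $a,b,c$ proposes to it. Set up gates for $a,b,c$, with testers ranked $d_1\succ d_2\succ d_3$ at $j_a,j_b,j_c$. Members of $Y$ list nothing after $i$ unless stated otherwise. In describing trials, we record only which of $a,b,c$ propose to $i$.

\smallskip\noindent\emph{Case 1: All three sets are singletons.} After $i$, let the members of $P_c$, $P_b$, and $P_a$ list $k_b$, $k_a$, and $k_c$, respectively. Then proposals by $a,b$ shut gate $b$, proposals by $a,c$ shut gate $a$, and proposals by $b,c$ shut gate $c$. For a further fringe institution $h$, consider the lists
\[d_1:(j_b,j_a,h),\qquad d_2:(j_a,j_c,h).\]
All four trials at gates fail:
\begin{itemize}
\item If $d_1$ lists only $j_b$, then $a,b$ propose and gate $b$ shuts.
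\item If $d_1$ lists only $j_a$, then $d_2$ moves to $j_c$, so $a,c$ propose and gate $a$ shuts.
\item If $d_2$ lists only $j_a$, then $a,b$ propose, gate $b$ shuts, and $d_1$ takes $j_a$.
\item If $d_2$ lists only $j_c$, then $b,c$ propose and gate $c$ shuts.
\end{itemize}
Both trials for $h$ succeed, since only one of $a,b,c$ proposes in each. Hence both testers receive $h$ under $\varphi$, a contradiction.

\smallskip\noindent\emph{Case 2: One set is empty, say $P_c$.} After $i$, let the members of $P_b$ and $P_a$ list $k_a$ and $k_b$, respectively. Then proposals by $a,c$ shut gate $a$, proposals by $b,c$ shut gate $b$, and proposals by $a,b$ cause no rejection. Let $f$ be a seventh outside agent. Take fringe institutions $h$, with $f\succ d_2\succ d_1\succ d_3$, and $h'$, with $d_1\succ f$. Consider the lists
\[d_1:(h,j_b,h'),\qquad d_2:(j_a,h),\qquad d_3:(j_c,h),\qquad f:(h',h).\]

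If $d_2$ lists only $j_a$, then $a,c$ propose and gate $a$ shuts. If she lists only $h$, then $d_1$ moves to $j_b$, so $b,c$ propose and gate $b$ shuts. Then $d_1$ takes $h'$ and $f$ takes $h$. So $d_2$ is unassigned under $\varphi$. It follows that $f$ receives $h$, and hence that $d_1$ receives $h'$. Therefore, $d_1$ cannot obtain $j_b$. She cannot obtain $j_a$ either: in that trial $d_2$ moves to $h$, agents $a,c$ propose, and gate $a$ shuts.

Now change the list of $d_1$ to $(j_b,j_a,j_c)$. Under $\varphi$, she demands both $j_a$ and $j_c$. So $d_2$ does not receive $j_a$ and demands $h$. Thus $d_3$ receives neither $j_c$ nor $h$. But if $d_3$ lists only $h$ at this profile, then $a,b$ propose, no gate shuts, and she receives $h$. This contradicts strategy-proofness.

\medskip\noindent\emph{Step 4: If $U\neq\emptyset$, then some $w\in U$ has $|P_w|=\rho$ and $U\subseteq P_w+w$.}

If $\rho=0$, then each $P_x$ has size at most one by \eqref{eq:near}. By Step 3, $U=\{w\}$ for some $w$, and $P_w=\emptyset$ because $w\notin P_w$.

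Let $\rho\ge1$. Choose $x$ with $|P_x|=\rho$ and choose $w\in P_x$. By \eqref{eq:drop}, $|P_w|=\rho$, $P_x\cup P_w=P_w+w$, and $|P_x\cap P_w|=\rho-1$. Suppose that some $P_y$ contains an agent $u\notin P_w+w$. By \eqref{eq:near} and $|P_y|\ge\rho$,
\[P_y=(P_x\cap P_w)+u.\]
If $\rho=1$, then $P_x,P_w,P_y$ contradict Step 3. If $\rho\ge2$, take $v\in P_x\cap P_w$. By \eqref{eq:drop}, the set $P_v+v$ has at most $\rho+1$ elements and contains $P_x\cup P_w\cup P_y$, which has $\rho+2$. This is again a contradiction.

\smallskip
By Steps 2 and 4, $W=P_w+w$ satisfies \eqref{eq:goal} when $U\ne\emptyset$. Step 1 covers the remaining case.
\end{proof}

\begin{lemma}\label{lem:second}
Suppose that the market is rich and unitary and has exactly one compliant rule. Then every $n$-system that satisfies the axioms is isolated.
\end{lemma}

\begin{proof}
Let $C$ be such a system. Suppose that $\phi_i(Y)$ contains a neighbor $Z$, where $i$ is main and $|Y|\le n$. Consider the submarket that contains only the agents in $Y$. There, DA is always defined and is compliant. We construct another compliant rule $\psi$ for the submarket that differs from DA at a profile at which all lists are nonempty.

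This is enough. Take the compliant rule of the full market and replace it by either DA or $\psi$ at the profiles at which the set of agents with nonempty lists is exactly $Y$. An agent can change this set only by switching between an empty and a nonempty list, and by individual rationality neither switch is profitable. So we obtain two different compliant rules, a contradiction.

\smallskip\noindent\emph{Case 1: $Z$ is obtained from $C_i(Y)$ by adding or deleting an agent $x$.} Let $\psi$ agree with DA unless every agent other than $x$ lists only $i$. At those profiles, the other agents keep their DA assignments. Agent $x$ receives her best listed contract from the set that she can obtain under DA, with $i$ added to this set if $x\in Z$ and removed from it otherwise.

The rule is strategy-proof for $x$ by construction. It is strategy-proof for the others because they always receive their DA assignments. It differs from DA exactly when the others list only $i$ and $x$ proposes to $i$ in DA. In that case, the demand for $i$ is $Y$ and $i$ is assigned $Z$. Any other institution is demanded at most by $x$ and receives its choice from its demand. So $\psi$ is compliant.

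\smallskip\noindent\emph{Case 2: $Z=C_i(Y)-l+g$, where some $r$ replaces $l$ and $g$ replaces some $m$.} We specify \emph{reference lists} for the agents other than $l$ and $g$. If $r=g$, they all list only $i$. Otherwise, $l,g,m,r$ are distinct. We then take a fringe institution $j$ with $r\succ m\succ l\succ g$, and let $r$ list $(i,j)$, let $m$ list $(j,i)$, and let the rest list only $i$.

Suppose that the reference lists are reported. Run DA, letting $l$ or $g$ propose only when nobody else can. Institution $j$, if it is used, rejects both of them. Institution $i$ never rejects $l$, because $l\in C_i(Y)$.

As long as $l$ has not proposed to $i$, it does not reject $g$ either. If $r=g$, this follows from $g\in C_i(Y-l)$. Otherwise, $r\in C_i(Y-l)$ keeps $r$ at $i$ and hence $m$ at $j$, and we have $g\in C_i(Y-m)$.

Once both $l$ and $g$ have proposed to $i$, its pool becomes $Y$ and $g$ is rejected. For $r\neq g$, this is because $r\notin C_i(Y-m)=C_i(Y)-m+g$, so that $r$ moves to $j$ and sends $m$ to $i$.

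Thus $l$ and $g$ receive their DA outcomes in a two-agent market in which $i$ has one seat and ranks $l$ above $g$, institution $j$ (if used) rejects everyone, and the other choice rules are unchanged. At the reference lists, let $\psi$ give them their DA outcomes in this two-agent market with the ranking at $i$ reversed. Let all other assignments, and all outcomes at other profiles, be those of DA.

The reversed two-agent market has regular choice rules, so $\psi$ is strategy-proof for $l$ and $g$. The other agents always receive their DA assignments. The two-agent runs coincide until both agents have proposed to $i$. Hence $\psi$ differs from DA exactly when the reference lists are reported and both $l$ and $g$ propose to $i$. In that case, the demand for $i$ is $Y$ and $i$ is assigned $Z$. Institution $j$, if used, is assigned $r$, who has the highest priority among those who list it. Any other institution is demanded at most by $l$ and $g$ and receives its choice from its demand. So $\psi$ is compliant.
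\end{proof}

To finish the proof, suppose that there is exactly one compliant rule. Its outcome when all lists are empty shows that $\emptyset\in\phi_i(\emptyset)$ for each $i$, so the $0$-system is isolated. By Lemmas \ref{lem:extend} and \ref{lem:second}, every isolated $n$-system extends to an isolated $(n+1)$-system. At $n=|\X|$, we obtain regular choice rules that are isolated by the axioms.

\section{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:local}]
DA based on regular rules that satisfy the axioms is compliant. Conversely, suppose that a compliant rule exists. Neighbors are adjacent to the chosen set, so every $n$-system that satisfies the axioms is isolated. Starting from the $0$-system, Lemma \ref{lem:extend} therefore yields isolated regular rules $C$. By Theorem \ref{thm:iso}, DA based on $C$ is the only compliant rule.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
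If $\Phi_i$ characterizes a regular rule, then DA is compliant, and it is the only compliant rule by Proposition \ref{prop:unique}. Conversely, uniqueness in a rich market implies that a regular rule satisfies $\Phi_i$, by Theorem \ref{thm:main}. In the market without a fringe, each choice rule that satisfies $\Phi_i$ defines a compliant rule, by applying it to the set of listed contracts. Different choice rules define different matching rules, so only one choice rule satisfies $\Phi_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:greedy}]
Of two adjacent feasible subsets of a pool, one violates the second or the third axiom. So the axioms are locally decisive. The greedy rule satisfies them, since a contract that it rejects is infeasible together with the chosen contracts of higher priority. By Corollary \ref{cor:local}, it remains to show that a regular rule $C_i$ satisfying the axioms is the greedy rule.

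Let $G$ be the greedy choice from $Y$. The second axiom gives $C_i(G)=G$. For $x\in Y\setminus G$, the set $G$ is also the greedy choice from $G+x$, so it is allowed there. By \eqref{eq:reg}, $C_i(G+x)$ is equal or adjacent to $G$, and hence equal to it. Substitutability now gives $C_i(Y)\subseteq G$, and size monotonicity gives $C_i(Y)=G$.
\end{proof}

\end{document}
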